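\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\Omega}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}

\title{Free Quotients of Calabi-Yau Complete Intersections\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X$ be a normal Calabi-Yau complete intersection of dimension $n\geq 3$ in a product of projective spaces. We determine all the finite groups $G$ that act freely and linearly on some such $X$, with no restriction on $n$, on the number of factors or on the degrees. For $G\neq 1$, either the elements of prime order generate $\Z_p^r$, $\Z_{pq}$ or a Heisenberg group of order $p^3$ with $p\geq 5$, or $G$ is $\Z_q\times\Z_p^2$ with $pq\neq 6$, or $G$ is $\Z_{2pq}$. In particular, $G$ is solvable and its order has at most two odd prime divisors. Moreover, $|G|\leq 4(n+1)^2$, and this bound is attained exactly when $n+1$ is a power of two. The proofs use no computer calculation.
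\end{abstract}

\section{Introduction}

\noindent Let $X$ be a normal complete intersection of dimension $n\geq 3$ in a product $P$ of complex projective spaces. Assume that the multidegrees of the equations add up to the anticanonical class of $P$, and that the equations do not split into two sets involving disjoint sets of factors. We call $X$ a CICY. A finite group $G\leq\Aut(P)$ acts {\em linearly} on $X$ if it preserves the ideal generated by the equations. Extending the terminology of \cite{BFNP}, we call $(X,G)$ an {\em admissible pair} if this action is also free.
\vspace{2mm}

\noindent Admissible pairs are the main source of Calabi-Yau manifolds that are not simply connected. Those given by hypersurfaces in $(\P^1)^4$ are studied in \cite{BF11} and \cite{BFNP}; the largest groups have order $16$, and Bini and Favale look for mirrors of the corresponding quotients in \cite{BF13}. Intersections of four quadrics in $\P^7$ are treated by Beauville \cite{Bea}, Gross and Popescu \cite{GP} and Hua \cite{Hua}. After the work of Candelas and Davies \cite{CD}, Braun \cite{Br} found the smooth admissible pairs for the $7890$ standard configurations of threefolds, by a computer search that ran for some months; see \cite{Wang} for recent progress on other presentations of the same threefolds. These classifications proceed one configuration at a time. As the dimension grows there are infinitely many configurations, and one asks which groups occur, and how large they can be. Without the Calabi-Yau condition every finite group occurs, by the construction of Godeaux and Serre.
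\vspace{2mm}

\noindent In Sections (\ref{SEC:GROUP}) and (\ref{SEC:EX}) we answer the first question. Denote by $\Omega(G)$ the subgroup generated by the elements of prime order and, for $p$ odd, by $\He_p$ the non-abelian group of order $p^3$ and exponent $p$. We prove that {\em a finite group $G\neq 1$ is part of an admissible pair if and only if one of the following holds}, where $p$ and $q$ are distinct primes:
\begin{enumerate}[(a)]
\item $\Omega(G)\simeq\Z_p^r$ for some $r\geq 1$;
\item $\Omega(G)\simeq\Z_{pq}$;
\item $\Omega(G)\simeq\He_p$, with $p\geq 5$;
\item $G\simeq\Z_q\times\Z_p^2$, with $pq\neq 6$;
\item $G\simeq\Z_{2pq}$, with $p$ and $q$ odd.
\end{enumerate}
Thus $\Z_{30}$ occurs, whereas $\Z_{105}$, $\Z_6\times\Z_6$ and the non-solvable groups occur in no dimension. In Section (\ref{SEC:MAX}) we answer the second question: $|G|\leq 4(n+1)^2$, and equality can hold if and only if $n+1$ is a power of two.
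\vspace{2mm}

\noindent The proof is carried out on the graph that records which equations involve which factors (Section (\ref{SEC:GRAPH})). In Section (\ref{SEC:STAB}) we control the stabilizers of certain factors by the holomorphic Lefschetz formula, a tool already used in \cite{Hua} and \cite{Br}. The main step is in Section (\ref{SEC:PRIME}). There the search for a fixed point becomes a colouring problem, and we describe the graphs on which it can fail. Our model is the description of the graphs that are not degree-choosable, due to Borodin and to Erd\H{o}s, Rubin and Taylor \cite{ERT}, together with its extensions \cite{BKT}, \cite{BKP}. Our problem is a different one and we treat it from the beginning.
\vspace{2mm}

\noindent The restrictions on $G$ apply in particular to all smooth CICYs. The examples we construct are smooth in case (a); in the other cases we only prove that they are normal. We do not treat non-linear actions or arbitrary Calabi-Yau manifolds: see Remark (\ref{REM:LIMITS}).

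\section{The Graph of a Complete Intersection}
\label{SEC:GRAPH}

\noindent Write $P=\prod_{i\in I}\P(V_i)$, with $n_i:=\dim V_i\geq 2$, and let $e_i$ be the multidegree of a linear form on $V_i$. Let $X$ be the scheme defined by forms $f_j$, $j\in J$, of multidegree $d_j=\sum_i d_{ij}e_i\neq 0$. We assume that $X$ has pure codimension $|J|$ and that $\sum_j d_{ij}=n_i$ for all $i$.
\vspace{2mm}

\noindent Let $\Gamma$ be the bipartite graph on $I\sqcup J$ with $d_{ij}$ edges between the {\em factor} $i$ and the {\em equation} $j$. This is the usual diagram of the configuration (cfr.\ \cite{CD}). The factor $i$ has valence $n_i$. For a CICY the graph is connected, and a count of vertices and edges gives
\begin{equation}
\label{EQ:BETTI}
b_1(\Gamma)=n+1.
\end{equation}
For $S\subset J$, the bundle $\cO(-\sum_{j\in S}d_j)$ is acyclic unless, for every factor, $S$ contains all or none of the adjacent equations. By connectedness, this means $S=\emptyset$ or $S=J$. The Koszul complex then shows that $X$ is connected and that $H^k(X,\cO_X)=0$ for $0<k<n$. Being normal, a CICY is irreducible.
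\vspace{2mm}

\noindent Let $(X,G)$ be an admissible pair. The group of all the lifts of elements of $G$ to $\bigoplus V_i$ is reductive, and the $f_j$ are minimal generators of an invariant ideal. So we can, and will, choose them with invariant span. Thus the lifts permute the spaces
$$U_d:=\langle f_j \,:\, d_j=d\rangle .$$
All our fixed points will be produced by the following remark.

\begin{lem}
\label{LEM:ZERO}
Let $Z=\prod Z_\iota$ be a product of irreducible subvarieties of projective spaces, and take finitely many multihomogeneous forms on $Z$. Assume that each form can be assigned to an index $\iota$ in which it has positive degree, so that $\iota$ receives at most $\dim Z_\iota$ forms. Then the forms have a common zero on $Z$.
\end{lem}
\begin{proof}
The product of their classes is a polynomial in the hyperplane classes with non-negative coefficients, and one of its monomials is non-zero on $Z$. Hence the product has positive degree.
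\end{proof}

\begin{lem}
\label{LEM:RED}
After changing $P$, but neither $X$ nor $G$, we can assume that every vertex of $\Gamma$ has valence at least $2$, and that no equation of valence $2$ joins two distinct factors $\P^1$.
\end{lem}
\begin{proof}
If there are equations of valence $1$, replace each $V_i$ with the subspace that they define, drop the factors that have become points, and repeat.
\vspace{2mm}

\noindent Assume now that all valences are at least $2$. For $\emptyset\neq S\subset I$, the number of equations that involve only factors in $S$ is at most $\frac12\sum_S n_i\leq\sum_S(n_i-1)$. If both inequalities were equalities, $\Gamma$ would be a cycle, against (\ref{EQ:BETTI}). By Hall's marriage theorem and Lemma (\ref{LEM:ZERO}), $X$ meets the pull-back of every hyperplane of every factor. In particular, $X$ maps onto each factor $\P^1$. As $X$ is irreducible, an equation that is bilinear on two factors $\P^1$ must then be non-degenerate. Such equations link the factors $\P^1$ into disjoint paths, and they cut out a single $\P^1$ in the product along each path. We replace that product with this $\P^1$. Both operations are $G$-equivariant.
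\end{proof}

\noindent Except in Section (\ref{SEC:EX}), $\Gamma$ will be as in Lemma (\ref{LEM:RED}). Recall that a {\em block} of a graph is a maximal connected subgraph that has no cut vertex of its own. An {\em end block} is a block that contains at most one cut vertex of the graph. We call an equation {\em pure} if it involves only one factor, and we denote by $\Gamma^\circ$ the graph obtained from $\Gamma$ by deleting the pure equations. A factor is {\em outer} if it is not a cut vertex of $\Gamma^\circ$. Every equation in $\Gamma^\circ$ has two distinct neighbours, so every end block of $\Gamma^\circ$ contains an outer factor.

\section{Stabilizers of the Outer Factors}
\label{SEC:STAB}

\noindent Fix an outer factor $i$. Call $e$ its valence in $\Gamma^\circ$ and $G_i$ its stabilizer in $G$. Note that $e=0$ only if $P=\P(V_i)$.

\begin{prop}
\label{PROP:CHAR}
Let $g\in\GL(V_i)$ be a lift of a non-trivial element of $G_i$. Choose the pure equations $f_j$ on $i$ to be eigenvectors of $g$, with eigenvalues $u_j$. Then, for some $\theta\in\C^*$,
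\begin{equation}
\label{EQ:CHAR}
\det(1-tg\,|\,V_i^*)=(1-\theta t^e)\prod_{j}(1-u_jt^{d_{ij}}),
\end{equation}
where the first factor on the right is omitted if $e=0$.
\end{prop}
\begin{proof}
After rescaling, we can assume that $g$ comes from a lift of finite order to $\bigoplus V_i$. Twist the Koszul complex of $X$ by $\cO(ke_i)$. It is exact along the fixed locus of $g$ in $P$. By the holomorphic Lefschetz formula \cite{AS}, the alternating sum of the traces of $g$ on the cohomology of its terms is zero.
\vspace{2mm}

\noindent Let $J'$ be the set of all the equations other than the pure ones on $i$. The term indexed by $S\subset J$ is acyclic unless, for each factor different from $i$, the set $S$ contains all or none of the adjacent equations. Since $i$ is outer, this means that $S\supset J'$ or $S\cap J'=\emptyset$. If $J'\neq\emptyset$, adding $J'$ to $S$ lowers the degree on $\P(V_i)$ by $e$ and tensors the cohomology with a fixed one-dimensional representation, in a fixed degree. Call $-\theta$ its signed trace.
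\vspace{2mm}

\noindent Let $F(t)$ and $Q(t)$ be the left and the right side of (\ref{EQ:CHAR}). For $k$ large, the alternating sum above is the coefficient of $t^k$ in $Q/F$. So $Q/F$ is a polynomial. Both $Q$ and $F$ have degree $n_i$ and constant term $1$, hence they are equal.
\end{proof}

\begin{coroll}
\label{COR:STAB}
The group $G_i$ acts faithfully on $\P(V_i)$.
\begin{enumerate}[(1)]
\item If $e\neq 1$, the lifts of its non-trivial elements have trace $0$, and $|G_i|$ divides $n_i^2$. If $e=1$, those of finite order have trace of modulus $1$, and $|G_i|$ divides $n_i^2-1$.
\item If there is no pure equation on $i$ and $G_i\neq 1$, then $n_i$ is a prime $p$ and $G_i$ is $\Z_p$ or $\Z_p^2$. In the latter case, the commutator of the lifts of two generators is a primitive $p$-th root of unity.
\end{enumerate}
\end{coroll}
\begin{proof}
Pure equations have degree at least $2$, so the traces are read from the coefficient of $t$ in (\ref{EQ:CHAR}). In particular, $g$ is not a scalar. The divisibilities express that the norm of the projective character is an integer. In (2) we have $e=n_i$, and (\ref{EQ:CHAR}) shows that every non-trivial element of $G_i$ has order exactly $n_i$. Hence $n_i$ is a prime $p$. If $|G_i|=p^2$ the character has norm $1$, so the lifts do not commute.
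\end{proof}

\section{Elements of Prime Order and Fixed Loci}
\label{SEC:PRIME}

\subsection{A Colouring Problem}

\noindent Fix a prime $p$. A {\em system} consists of a connected bipartite graph without multiple edges, whose vertices are called {\em nodes} $\iota$ and {\em conditions} $\epsilon$, together with:
\begin{itemize}
\item a positive integer weight $w(\iota,\epsilon)$ on each edge;
\item a constant $c_\epsilon\in\F_p$ for each condition;
\item a function $m_\iota:\F_p\to\N$ for each node, with $|m_\iota|:=\sum_a m_\iota(a)\geq\sum_\epsilon w(\iota,\epsilon)$.
\end{itemize}
Once colours $a_\iota\in\F_p$ are given, $\epsilon$ is {\em active} if $\sum_\iota w(\iota,\epsilon)a_\iota=c_\epsilon$. A {\em solution} is a colouring, together with an assignment of each active condition to an adjacent node, such that every node $\iota$ receives fewer than $m_\iota(a_\iota)$ conditions.
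\vspace{2mm}

\noindent A condition is {\em private} to $\iota$ if it has no other neighbour. It is then active for at most $w=w(\iota,\epsilon)$ colours: for exactly one if $p\nmid w$, and for none or all otherwise. Set
$$r_\iota(a):=\max\{0,\ m_\iota(a)-\#(\mbox{private conditions active for } a_\iota=a)\},$$
and call $L_\iota:=\supp r_\iota$ the {\em list} of $\iota$. If $W_\iota$ is the total weight of the edges from $\iota$ to non-private conditions, then $|r_\iota|\geq W_\iota$.
\vspace{2mm}

\noindent To {\em delete $\iota$ with colour $a$} means to erase $\iota$ and its private conditions, and to substitute $a_\iota=a$ in the other conditions. We say that $\iota$ is {\em removable} if what is left is non-empty and connected, hence again a system. If $a\in L_\iota$, every solution of the smaller system extends to the larger one.
\vspace{2mm}

\noindent Let $T$ be a non-empty set of nodes which, with the adjacent conditions, spans a connected graph. A node outside $T$ at maximal distance from $T$ is removable, and its list is not empty. So we can delete all the nodes outside $T$, one at a time, with colours from their lists. We call the result a {\em system on $T$}. If the original system has no solution, neither does a system on $T$.

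\begin{lem}
\label{LEM:COL}
Consider a system with no solution.
\begin{enumerate}[(1)]
\item We have $|m_\iota|=\sum_\epsilon w(\iota,\epsilon)$ for all $\iota$. In a system on $\{\iota\}$, each $\epsilon$ is active for exactly $w(\iota,\epsilon)$ colours in $\supp m_\iota$. In particular, all weights are $1$ or $p$.
\item Let $\iota$ be removable and let $\epsilon$ be a non-private condition adjacent to it. Delete $\iota$ with any colour and erase $\epsilon$. Then each component of what is left has a solution. Consequently, $r_\iota\leq 1$.
\item If two nodes share at least two conditions, they share exactly $p$. In a system on these two nodes, the $p$ constants are distinct.
\item In a block that contains a cycle, all weights are $1$ and each node $\iota$ has valence at most $|\supp m_\iota|\leq p$. If $p$ is odd, the block is a complete bipartite graph with $p$ conditions.
\end{enumerate}
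\end{lem}
\begin{proof}
(1) In a system on $\{\iota\}$ we must have $r_\iota=0$. Hence
$$|m_\iota|\leq\sum_{a\in\supp m_\iota}\#(\mbox{conditions active for } a)\leq\sum_\epsilon w(\iota,\epsilon)\leq|m_\iota|,$$
and equality holds throughout.
\vspace{2mm}

\noindent (2) Each component contains a neighbour of $\epsilon$, where the equality in (1) fails. So each component has a solution. If $r_\iota(a)\geq 2$, we could give $\iota$ the colour $a$ and assign $\epsilon$ to it, which would solve the whole system.
\vspace{2mm}

\noindent (3) Pass to a system on the two nodes, and let $t\geq 2$ be the number of shared conditions. Both nodes are removable, so $t\leq W_\iota\leq|L_\iota|\leq p$ by (2). Thus the weights of the shared conditions are $1$. Every pair of colours from the two lists $L,L'$ must activate a shared condition, so $L+L'$ is contained in the set of the $t$ constants. The Cauchy-Davenport inequality gives $|L+L'|\geq\min\{p,2t-1\}$. Hence $t=p$ and the constants are distinct.
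\vspace{2mm}

\noindent (4) Pass to a system on the nodes of the block $B$. Its non-private conditions are those of $B$, and every node is removable. So $W_\iota\leq|L_\iota|\leq|\supp m_\iota|$. Each node has at least two edges in $B$, and the first claim follows.
\vspace{2mm}

\noindent Let $p$ be odd. By (3), two nodes that share two conditions have the same neighbours in $B$. Keep only one node from each class of nodes with the same neighbours. We get a connected graph $B'$ with no cycle of length $4$. Suppose that $B'$ has a cycle. Take a shortest one, with nodes $\iota_k$ for $k\in\Z_s$, $s\geq 3$, and pass to a system on these nodes. By minimality, its non-private conditions are exactly those of the cycle, and they read $a_k+a_{k+1}=c_k$. Choose two colours in each list, forming sets $L_k$.
\vspace{2mm}

\noindent If $c_k-a\notin L_{k+1}$ for some $k$ and some $a\in L_k$, set $a_k=a$ and colour $\iota_{k-1},\iota_{k-2},\dots,\iota_{k+1}$ in this order, avoiding one colour at each step. This gives a solution. Otherwise $L_{k+1}=c_k-L_k$ for all $k$. Then $L_k=\{x_k,x_k+\delta\}$ with the same $\delta\neq 0$ for all $k$ and, as $p$ is odd, $c_k=x_k+x_{k+1}+\delta$. So $a_k=x_k$ gives a solution. Therefore $B'$ is a tree. A condition with two neighbours in $B'$ would be a cut vertex of $B$. Hence all the nodes of $B$ have the same neighbours, and by (3) there are $p$ of them.
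\end{proof}

\subsection{The Blocks of $\Gamma$}

\noindent Let $T$ be a tree with at least two edges. Take $p$ copies of $T$ and identify the $p$ copies of each leaf. We call the result a {\em $p$-book} with {\em spine} $T$. The identified vertices are the {\em hinges}, and the $p$ components of their complement are the {\em pages}. A book has no cut vertex, and its hinges have valence $p$. The automorphisms that fix all the hinges form the symmetric group on the pages; we call its $p$-cycles {\em turnings}. We write $K_{m,p}$ for the complete bipartite graph with $m$ factors and $p$ equations. For $m\geq 2$ it is a $p$-book whose hinges are the factors.
\vspace{2mm}

\noindent Let $g\in G$ have prime order $p$, and choose a lift of order $p$ to $\bigoplus V_i$. Choose the $f_j$ so that $g$ permutes the lines $\C f_j$, and so that $f_j$ is an eigenvector whenever $g$ fixes $d_j$. In this way $g$ acts on the vertices of $\Gamma$.

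\begin{prop}
\label{PROP:BLOCKS}
The element $g$ fixes every cut vertex of $\Gamma$. Each block $B$ of $\Gamma$ is of one of the following types:
\begin{enumerate}[(i)]
\item two fixed vertices, joined by one edge or by $p$ edges;
\item a $p$-book on which $g$ acts as a turning;
\item a graph without multiple edges, with all vertices fixed, in which every factor has valence $p$. If $p$ is odd, $B=K_{m,p}$ with $m\geq 2$.
\end{enumerate}
Moreover, the following hold.
\begin{enumerate}[(A)]
\item If $d$ is the sum of the $e_i$ over an orbit of $p$ factors, $g$ is a scalar on $U_d$.
\item If $g$ fixes $d$ and two factors involved in $d$, the eigenvalues of $g$ on $U_d$ are simple.
\item Let $i$ be an outer factor fixed by $g$, and let $Y\subset\P(V_i)$ be defined by the pure equations on $i$. Then $g$ has finitely many fixed points on $Y$.
\end{enumerate}
\end{prop}
\begin{proof}
We define a system on the quotient graph $\bar\Gamma$. Nodes and conditions are the orbits of factors and of equations, and $w(\iota,\epsilon)=\sum_{j\in\epsilon}d_{ij}$ for $i\in\iota$. Let $\zeta$ be a primitive $p$-th root of unity. If $\iota=\{i\}$, let $m_\iota(a)$ be the dimension of the $\zeta^a$-eigenspace of $V_i$. If $\iota$ has $p$ elements, put $m_\iota(0)=n_i$ and $m_\iota(a)=0$ for $a\neq 0$. If $\epsilon=\{j\}$, define $c_\epsilon$ by $f_j\circ g=\zeta^{c_\epsilon}f_j$. Otherwise put $c_\epsilon=0$.
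\vspace{2mm}

\noindent The components of the fixed locus of $g$ in $P$ are the products
$$Z_a\simeq\prod_\iota\P^{m_\iota(a_\iota)-1},\qquad a_\iota\in\supp m_\iota.$$
A fixed equation that is not active vanishes identically on $Z_a$. An orbit of $p$ equations is always active, and its members have the same zeros on $Z_a$. So $X\cap Z_a$ is defined, as a set, by one form for each active condition. As $g$ has no fixed point on $X$, Lemma (\ref{LEM:ZERO}) shows that the system has no solution.
\vspace{2mm}

\noindent By Lemma (\ref{LEM:COL})(1), two fixed vertices are joined by $0$, $1$ or $p$ edges, and over every other edge of $\bar\Gamma$ there is exactly one free orbit of edges of $\Gamma$. By part (4), a block of $\bar\Gamma$ with a cycle contains only fixed vertices. Indeed, a non-fixed node has $|\supp m_\iota|=1$, and an edge from a fixed node to a non-fixed condition has weight $p$. So such a block lifts to a subgraph of type (iii).
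\vspace{2mm}

\noindent It follows that no non-fixed vertex lies on a cycle of $\bar\Gamma$. Take a connected component of the non-fixed part of $\bar\Gamma$ and add the edges that leave it. We get a tree whose leaves are exactly its fixed vertices, because all valences in $\Gamma$ are at least $2$. Its preimage is of type (ii). The remaining edges give type (i). These pieces are attached to each other at fixed vertices in a tree-like pattern, so they are the blocks of $\Gamma$.
\vspace{2mm}

\noindent In (A), the equations in $U_d$ are private to a node whose only colour is $0$, so their constants vanish by Lemma (\ref{LEM:COL})(1). Statement (B) follows from part (3), since deleting nodes does not change the difference between the constants of two equations of the same multidegree. In (C), if $P=\P(V_i)$ then $Y=X$. Otherwise the node $\{i\}$ is removable, and its private conditions are the pure equations. Suppose that $Y$ contains a curve $C$ of fixed points, of colour $a$. Apply part (2) with this colour and assign the erased condition to $C$. Lemma (\ref{LEM:ZERO}), with $C$ as one of the factors, gives a fixed point on $X$.
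\end{proof}

\noindent The same block must serve all the elements of prime order at once. This is a strong restriction, by the next lemma.

\begin{lem}
\label{LEM:BOOKS}
Let $B$ be a graph, not a cycle, which is a $q$-book and an $r$-book with different sets of hinges ($q,r$ primes, possibly equal). Then $B$ is obtained from a complete bipartite graph by subdividing all edges equally, and the two sets of hinges are its two sides. In particular, $B$ has at most two book structures, and at most one of them has two pages. The turnings of one structure commute with those of the other and preserve each of its pages.
\end{lem}
\begin{proof}
A single hinge $x$ determines the structure. Indeed, the hinges are the vertices at equal distance from all the neighbours of $x$, because a vertex in a page is strictly closer to the neighbour in that page. So the two sets of hinges are disjoint. Let $B^\flat$ be obtained from $B$ by suppressing the vertices of valence $2$. For a book with an odd number of pages, the hinges are vertices of $B^\flat$. If there are only two, they are all its vertices; otherwise $B^\flat$ has no parallel edges.
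\vspace{2mm}

\noindent Let $r=2$. The spine is not a path, so it has a branch vertex joined to two leaves by unbranched paths. This gives parallel edges in $B^\flat$. In any $2$-book, the midpoints of parallel edges of $B^\flat$ are hinges. Hence $q$ is odd, the first structure has two hinges, and the hinges of the second are the midpoints of its $q$ pages.
\vspace{2mm}

\noindent Let $q$ and $r$ be odd. By disjointness, both structures have at least three hinges. As before, the second one has two hinges $x,y$ with the same neighbours in $B^\flat$. They lie in pages of the first structure, and not in the same page, since the spine is a tree. So all their neighbours are hinges of the first structure, whose spine is therefore a subdivided star with $r$ arms. A turning of the second structure permutes the arms at $x$ cyclically, so they have equal length. The hinges of the second structure are then the centres of the $q$ pages.
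\vspace{2mm}

\noindent In both cases a structure with an odd number of pages determines the other one. The last assertions follow.
\end{proof}

\begin{coroll}
\label{COR:DIM}
If a prime $p$ divides $|G|$, then $p-1$ divides $n+1$. If two distinct primes $p,q$ divide $|G|$, then $(p-1)(q-1)$ divides $n+1$.
\end{coroll}
\begin{proof}
We can assume that the primes are odd. The Betti number in (\ref{EQ:BETTI}) is additive on blocks. By Proposition (\ref{PROP:BLOCKS}), that of each block is a multiple of $p-1$. With two odd primes, it is $0$ or $(p-1)(q-1)$ by Lemma (\ref{LEM:BOOKS}).
\end{proof}

\section{Determining the Group}
\label{SEC:GROUP}

\noindent Let $(X,G)$ be an admissible pair with $G\neq 1$, and write $\Omega=\Omega(G)$. We distinguish two cases, according to the action of $\Omega$ on the outer factors.

\subsection{An Outer Factor Is Fixed}

\begin{prop}
\label{PROP:FIXED}
If $\Omega$ fixes an outer factor $i$, then $G$ is as in (a) or (c).
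\end{prop}
\begin{proof}
If there is no pure equation on $i$, apply Corollary (\ref{COR:STAB})(2). Otherwise let $U$ be the span of the $c\geq 1$ pure equations on $i$. By Proposition (\ref{PROP:BLOCKS}), their degrees are equal to every prime divisor of $|G|$. So $G$ is a $p$-group and these equations have degree $p$. Since $i$ lies in only one block of $\Gamma^\circ$, the same proposition gives $e\in\{0,1,p\}$. Write $V=V_i$, so that $\dim V=pc+e$, and let $Y\subset\P(V)$ be defined by $U$.
\vspace{2mm}

\noindent If a lift $g$ satisfies $g^p=1$, all the roots of (\ref{EQ:CHAR}) are $p$-th roots of unity, so $g$ is the identity on $U$. Hence the lifts of elements of $\Omega$ that are the identity on $U$ form a central extension $\hO\leq\GL(V)$ of $\Omega$ by $\mu_p$, generated by elements of order $p$.
\vspace{2mm}

\noindent {\em The group $\hO$ has exponent $p$.} Let $g\in\hO$ be non-scalar. By (\ref{EQ:CHAR}), its eigenvalues on $V^*$ are the elements of $\mu_p$, each taken $c$ times, and the $e$-th roots of $\theta$. This settles the case $e=0$. If $e=1$, then $\theta\in\mu_p$ because $\det g\in\mu_p$. Let $e=p$ and suppose $\theta\neq 1$. Then $g^p$ is not a scalar, so its trace $p(c+\theta)$ vanishes. Thus $c=1$, $\theta=-1$ and $p=2$. So $\dim V=4$ and $\det g=-1$. But $\hO$ is generated by $-1$ and by involutions of trace zero, which have determinant $1$. This is a contradiction.
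\vspace{2mm}

\noindent If $\Omega$ is abelian we are in case (a). Assume that it is not. Then $p$ is odd and $|\hO|\geq p^4$.
\vspace{2mm}

\noindent {\em We have $e=p$ and $\dim V=p^2$.} A maximal abelian normal subgroup of $\hO$ is its own centralizer, so it has order at least $p^3$. Take $h$ outside it, and an element $a$ in it such that $b=[h,a]\neq 1$ and $[h,b]=1$. Enlarging $\langle\mu_p,a,b\rangle$ if necessary, we find an abelian group $A\supset\mu_p$ of order $p^3$ which $h$ normalizes but does not centralize. There are $p^2$ characters of $A$ that restrict to the inclusion on $\mu_p$, and they generate the dual group. So $h$ sends one of them, $\chi$, to a different one, $\chi'$.
\vspace{2mm}

\noindent Let $v$ be in the weight space $V_\chi$, so that $hv\in V_{\chi'}$, and let $f\in U$. As $f$ is $A$-invariant and $\chi^{p-k}\chi'^{\,k}\neq 1$ for $0<k<p$, the binary form $f(\alpha v+\beta hv)$ has no mixed terms. Since $p$ is odd,
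$$f(v-hv)=f(v)-f(hv)=0.$$
So $Y$ contains $\P((1-h)V_\chi)$. This linear space has dimension $\dim V_\chi-1$, and it is fixed pointwise by $\Ker(\chi'/\chi)$, whose image in $\Omega$ has order $p$. By Proposition (\ref{PROP:BLOCKS})(C) we get $\dim V_\chi\leq 1$. If $e=0$ we even get $V_\chi=0$, because $Y=X$.
\vspace{2mm}

\noindent Now we use Corollary (\ref{COR:STAB})(1). If $e=1$, then $\dim V\equiv 1$ modulo $p$ and $p^3$ divides $(\dim V)^2-1$. So $\dim V\geq p^3+1$ and
$$\dim V_\chi\geq\frac{\dim V-(p^2-1)}{p^2}>1,$$
which is impossible. If $e\neq 1$, then $\dim V_\chi=\dim V/p^2$. Hence $e=p$, $\dim V=p^2$, and $|\Omega|$ is $p^3$ or $p^4$.
\vspace{2mm}

\noindent {\em We have $p\geq 5$.} A group of exponent $3$ with two generators has order at most $27$. So, if $p=3$, the lifts of two non-commuting elements of $\Omega$ generate a group of order $27$ that meets $\mu_3$ trivially. Its character on $V$ vanishes outside the identity, which is impossible as $\dim V=9$.
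\vspace{2mm}

\noindent {\em We have $|\Omega|=p^3$.} Otherwise the character of $V$ has norm $1$ and $V$ is irreducible. Let $z\in\hO$ lift a non-trivial central element of $\Omega$. Its centralizer $C$ has index $p$, so $|C|=p^4$. The fixed space $V^z$ has dimension $p$, and it is irreducible under $C$ because it induces $V$. So $C/\langle z\rangle$ acts on $V^z$ as the Heisenberg group in its Schr\"odinger representation.
\vspace{2mm}

\noindent It is classical (see \cite{Hul}) that every elliptic curve $E$ embeds in $\P(V^z)$ as an invariant curve of degree $p$, cut out by quadrics, on which the group acts by the translations in $E[p]$. The bundle $\cO_E(p)$ descends to a bundle of degree $1$ on $E/E[p]$. Therefore all the invariant forms of degree $p$ vanish on one orbit of $p^2$ points of $E$. Two distinct such curves meet in at most $2p<p^2$ points, so these orbits are pairwise different. Thus $Y\cap\P(V^z)$ is infinite, against Proposition (\ref{PROP:BLOCKS})(C).
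\end{proof}

\subsection{No Outer Factor Is Fixed}

\begin{prop}
\label{PROP:MOVED}
If $\Omega$ fixes no outer factor, then $G$ is as in (a), (b), (d) or (e).
\end{prop}
\begin{proof}
Let $B$ be an end block of $\Gamma^\circ$. It is also a block of $\Gamma$. Each outer factor in $B$ is moved by some element of prime order. By Proposition (\ref{PROP:BLOCKS}), $B$ is a book, and its outer factors are not cut vertices of $\Gamma$, so they carry no pure equation. Thus Corollary (\ref{COR:STAB})(2) applies to them, and $B$ contains at most one cut vertex of $\Gamma$. For every element of prime order, $B$ is of type (ii) or (iii).
\vspace{2mm}

\noindent {\em Assume first that $G$ is a $2$-group.} We claim that some vertex $v$ of $B$ is fixed by all the involutions and is not a cut vertex. If $B$ is not a cycle, its structure of $2$-book is unique by Lemma (\ref{LEM:BOOKS}), and we choose a suitable hinge. If $B$ is a cycle, then $B\neq\Gamma$ by (\ref{EQ:BETTI}), and we take the vertex opposite to the cut vertex. By assumption, $v$ is not a factor. So it is an equation of valence $2$, and its two neighbours form an $\Omega$-orbit $\{i,i'\}$ of outer factors. Lemma (\ref{LEM:RED}) gives $n_i\neq 2$. Hence $G_i=1$ and $\Omega\simeq\Z_2$.
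\vspace{2mm}

\noindent {\em From now on, an odd prime $q$ divides $|G|$.} Then $B$ is a $q$-book, so it is not a cycle. Let $K$ and $R$ be the kernel and the image of the action of $\Omega$ on the factors in $B$. We have $R\neq 1$. For each book structure $b$ of $B$, let $R_b\leq R$ be generated by the elements of prime order of $G$ that act as turnings of $b$. By Lemma (\ref{LEM:BOOKS}), $R$ is the direct product of these groups, and there are at most two of them.
\vspace{2mm}

\noindent If $R_b\neq 1$, it acts faithfully and transitively on the pages of $b$, and each page contains an outer factor $i$. An element of $R_b$ that preserves the page of $i$ is the image of an element of $G_i$. The latter is trivial or of prime order, and it is not a turning of $b$, so it preserves all the pages. Hence $R_b$ acts simply transitively on the pages, and it is cyclic of prime order.
\vspace{2mm}

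\noindent If $K=1$, then $\Omega=R$ and we are in case (a) or (b). Otherwise $K$ is $\Z_p$ or $\Z_p^2$ for some prime $p$, by Corollary (\ref{COR:STAB})(2). An element of $K$ fixes all the factors in $B$, hence also the multidegree of each equation in $B$ that is not a cut vertex. So $B$ is of type (iii) for the non-trivial elements of $K$. There are two possibilities.
\vspace{2mm}

\noindent {\em The block is $K_{m,p}$.} The pages of its structure of $p$-book contain no factor. By Lemma (\ref{LEM:BOOKS}), $m$ is prime and $R\simeq\Z_m$ is generated by an element $h$ of order $m$ that permutes the factors of $B$ cyclically. Let $d$ be the sum of the corresponding $e_i$. The space $U_d$ has dimension $p$ if $B=\Gamma$, and $p-1$ otherwise. By Proposition (\ref{PROP:BLOCKS}), (A) and (B), $h$ is a scalar on $U_d$, while the non-trivial elements of $K$ have simple eigenvalues on it.
\vspace{2mm}

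\noindent If $\dim U_d\geq 2$, it follows that $[h,K]=1$. If $\dim U_d=1$, then $p=2$ and $m$ is odd, since $B$ is not a cycle. Were $K=\Z_2^2$, the commutator of two lifts would act on the line $U_d$ by $(-1)^m=-1$. So $K=\Z_2$ is central. In both cases $\Omega\simeq K\times\Z_m$, and we are in case (a) or (b) unless $K=\Z_p^2$ and $m\neq p$.
\vspace{2mm}

\noindent In this last case, the commutator of the lifts of two generators of $K$ acts on all the $V_i$, $i\in B$, by the same primitive $p$-th root of unity, because $h$ centralizes $K$. So it acts on $U_d$ by a primitive $p$-th root of unity, and $p$ divides $\dim U_d$. Hence $B=\Gamma$. Now $\Omega$ is transitive on $I$ and contains $G_i$, so $G=\Omega$. Finally $pm\neq 6$, because $n+1=(p-1)(m-1)\geq 4$. This is case (d).
\vspace{2mm}

\noindent {\em We have $p=2$ and the block is not of the form $K_{m,2}$.} All the factors have valence $2$ in $B$. So an element of order $q$ acts as a turning, and its hinges are equations. Take a hinge $j$ that is not a cut vertex. It is multilinear on $q$ outer factors $\P^1$, and $\dim U_{d_j}=1$, for otherwise $B=K_{q,2}$. As above, $K=\Z_2$ is central.
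\vspace{2mm}

\noindent If $B$ were also a $2$-book, the $q$ pages would be paths by Lemma (\ref{LEM:BOOKS}). By Lemma (\ref{LEM:RED}) they would contain no equation, so again $B=K_{q,2}$. Hence $R$ has odd order and $\Omega\simeq\Z_2\times R$. If $R$ has prime order we are in case (b). Otherwise $R=R_b\times R_{b'}\simeq\Z_q\times\Z_r$. Every element of prime order of $\Omega$ maps into $R_b$ or $R_{b'}$, so $r\neq q$. No vertex is a hinge for both structures, so $B$ contains no cut vertex and $B=\Gamma$. By Lemmas (\ref{LEM:BOOKS}) and (\ref{LEM:RED}), $\Gamma$ is a complete bipartite graph on $q+r$ equations with one factor $\P^1$ inserted in each edge. Again $\Omega$ is transitive on $I$ and contains $G_i$. So $G=\Omega$, and this is case (e).
\end{proof}

\noindent Putting the two propositions together, we obtain the first half of the classification.

\begin{thm}
\label{THM:MAIN}
Let $(X,G)$ be an admissible pair with $G\neq 1$. Then $G$ is as in one of the cases (a)--(e). In particular:
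\begin{itemize}
\item $G$ is solvable and $|G|$ has at most two odd prime divisors;
\item in case (d), $X$ is defined by $p$ multilinear equations in $(\P^{p-1})^q$;
\item if $|G|$ has three prime divisors, then $G\simeq\Z_{2pq}$ and $X$ is defined by $p+q$ equations in $(\P^1)^{pq}$.
\end{itemize}
\end{thm}
\begin{proof}
Only solvability is left. The groups $G$ and $\Omega(G)$ have the same prime divisors. So in cases (a) and (c) $G$ is a $p$-group, and in case (b) Burnside's $p^aq^b$ theorem applies.
\end{proof}

\section{Admissible Pairs for the Groups in the List}
\label{SEC:EX}

\subsection{The Cases (a), (b) and (c)}

\noindent Freeness only concerns the elements of prime order. This allows us to pass from $\Omega(G)$ to $G$ by coinduction, a device that goes back to Serre \cite{Ser}.

\begin{lem}
\label{LEM:IND}
Let a finite group $H$ act linearly on a normal complete intersection $Y$ of positive dimension in a product $P'$ of projective spaces. Let $L$ be the anticanonical class of $P'$ minus the sum of the classes of the equations. Assume that $L$ is ample and $H$-linearized, with invariant sections $\phi,\psi$ such that, on $Y$:
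\begin{itemize}
\item $\phi$ does not vanish at any point with non-trivial stabilizer;
\item $\{\phi=0\}$ is reduced, $\{\phi=\psi=0\}$ has codimension at least $2$, and the former is smooth at the generic point of each component of codimension $2$ of the latter.
\end{itemize}
Then every finite group $G$ with $\Omega(G)\simeq H$ is part of an admissible pair.
\end{lem}
\begin{proof}
The group $G$ acts on the space of $H$-equivariant maps $G\to P'$, which is a product of $[G:H]$ copies of $P'$. Taking several copies of this space, we get a linear action on $Y^N$ with $N\geq 4$. The sections $\Phi=\prod\phi(y_k)$ and $\Psi=\prod\psi(y_k)$ are $G$-invariant. Put $X_t=\{\Phi=t\Psi\}\subset Y^N$. Its graph is connected, as the last equation involves every factor.
\vspace{2mm}

\noindent An element of prime order lies in the normal subgroup $H$, and it acts on each copy of $Y$ as one of its conjugates. So it has no fixed point on $X_0$, nor on the general $X_t$. By Bertini's theorem, the general $X_t$ is normal outside $\{\Phi=\Psi=0\}$. At the generic point of a component of this locus of codimension $2$ in $Y^N$, the scheme $X_0$ is smooth, hence so is the general $X_t$. A complete intersection that is smooth in codimension one is normal.
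\end{proof}

\noindent {\em Case (a).} Let $H=\Z_p^r$ act on $\P^{p^r-1}$, with one coordinate $x_\chi$ for each character $\chi$. Take $p^{r-1}$ general forms $\sum c_\chi x_\chi^p$. One of them is $\phi$, and the others define a smooth variety $Y$. A point with non-trivial stabilizer has at most $p^{r-1}$ non-zero coordinates, so the forms do not all vanish there. As $\phi$ varies, the sections $\Phi$ in the proof above have no common zero. So the general $G$-invariant section defines a {\em smooth} CICY in $Y^N$, on which $G$ acts freely.
\vspace{2mm}

\noindent {\em Case (b).} Let $x_{ab}$, with $a\in\Z_p$ and $b\in\Z_q$, be the coordinates of $(\P^{p-1})^q$, where $b$ labels the factor. Let $H=\Z_p\times\Z_q$ translate the indices. Put
$$m_a=\prod_b x_{ab},\qquad Y=\{m_0=\dots=m_{p-1}\},\qquad\phi=m_0,\qquad\psi=\prod_b\sum_a x_{ab}.$$
The locus $\{\phi=0\}$ in $Y$ is defined by all the $m_a$, so it is a reduced union of coordinate strata. Its complement is a subgroup of the torus. Hence $Y$ is a normal complete intersection. The fixed points of $\Z_p$ have no zero coordinate, and at those of $\Z_q$ we have $m_a=x_{a0}^q$. So the $m_a$ do not all vanish at a fixed point. Finally, $\psi$ does not vanish identically on any coordinate stratum. Lemma (\ref{LEM:IND}) applies.
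\vspace{2mm}

\noindent {\em Case (c).} Let $p\geq 5$. Let $A$ be the additive group of the polynomials of degree at most $2$ in $\F_p[s]$, and let $h$ act on it by $s\mapsto s+1$. Since $\sum_k a(s+k)=0$ for all $a\in A$, the group $\widehat H=A\rtimes\langle h\rangle$ has exponent $p$. Its quotient by the constants is $H=\He_p$.
\vspace{2mm}

\noindent Let $\Pi$ be the affine plane of the linear maps $\chi:A\to\F_p$ with $\chi(1)=1$. Let $V$ have coordinates $x_\chi$, $\chi\in\Pi$. We let $a\in A$ multiply $x_\chi$ by $\zeta^{\chi(a)}$, and we let $h$ permute the coordinates. The orbits $o$ of $h$ in $\Pi$ are $p$ parabolas. Let $Z\subset\P(V)$ be the base locus of the invariant forms of degree $p$. Among these forms are
$$F_o=\sum_{\chi\in o}x_\chi^p\qquad\mbox{and}\qquad\prod_{\chi\in o}x_\chi,$$
so $Z$ has codimension at least $2p$.
\vspace{2mm}

\noindent The fixed locus of a non-trivial $u\in H$ consists of $p$ spaces $\P^{p-1}$. We claim that each of them meets $Z$ in a finite set. If $u$ does not come from $A$, then $x_\chi^p$ is constant along each orbit $o$ at a fixed point of $u$, so the $F_o$ have no common zero there. If $u$ comes from $A$, an eigenspace is given by the coordinates on a line $\ell\subset\Pi$. No line is $h$-stable. So an $A$-invariant monomial of degree $p$ in at least two coordinates of $\ell$ is the restriction of its sum over $\langle h\rangle$. Any three points of $\ell$ are the support of such a monomial: the coefficients of their affine relation, taken in $\{1,\dots,p-1\}$, add up to $p$ after a change of sign if necessary. Hence a point of $Z$ in this eigenspace has at most two non-zero coordinates, and the $F_o$ leave finitely many possibilities.
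\vspace{2mm}

\noindent Let $Y_1$ be cut out by $p-1$ general invariant forms of degree $p$. It is a complete intersection, smooth outside $Z$, hence normal. By the claim, only finitely many of its points have non-trivial stabilizer. These stabilizers have order $p$. Indeed, a subgroup of order $p^2$ contains the centre of $H$, whose eigenspaces are permuted freely by the elements outside $A$; and $A$ fixes only the coordinate points, which are not on $Y_1$.
\vspace{2mm}

\noindent Put $Y=Y_1^{p^2}$ and $L=\cO(p,\dots,p)$. Let $y=(y_k)\in Y$ have stabilizer $C\neq 1$. Then $C$ is the stabilizer of each $y_k$. Let $\gamma_1=1,\gamma_2,\dots,\gamma_{p^2}$ represent $H/C$. Choose linear forms $l_k$ with $l_k(y_k)\neq 0$ and, for $k\geq 2$, $l_k(\gamma_ky_k)=0$. The sum over $H$ of the translates of $\prod l_k^p$ is an invariant section of $L$ that does not vanish at $y$. Moreover, at a base point of the invariant sections some coordinate lies in $Z$, so their base locus has codimension at least $p+1$ in $Y$. By Bertini's theorem, two general invariant sections satisfy the hypotheses of Lemma (\ref{LEM:IND}).

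\subsection{The Cases (d) and (e)}

\noindent Here we deform a union of coordinate strata. Let $m_j$ be monomials in which every homogeneous coordinate of $P$ appears exactly once. Let $f_j$ be forms of the same multidegrees, and put
$$X_t=\{m_j=tf_j\ \mbox{ for all } j\}.$$
The scheme $X_0$ is a reduced complete intersection. In codimension one it is singular along the {\em double strata} $S$, where one monomial $m_{j(S)}$ has exactly two vanishing coordinates and each of the others has exactly one.

\begin{lem}
\label{LEM:SMOOTH}
Assume that every double stratum $S$ has a point near which the fibres $X_t$, $t\neq 0$, are smooth. Then the general $X_t$ is normal. The assumption holds for $S$ if $f_{j(S)}$ does not vanish identically on $S$.
\end{lem}
\begin{proof}
If the general $X_t$ were singular in codimension one, the limit of its singular locus would contain the closure of a double stratum. Near a point of $S$ where $f_{j(S)}\neq 0$, the family has the form $uv=t$.
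\end{proof}

\noindent {\em Case (d).} Use the coordinates and the monomials $m_a$ of case (b). Let $G\simeq\Z_q\times\Z_p^2$ be generated by the translations of the indices and by $D:x_{ab}\mapsto\zeta^ax_{ab}$. Let $f_a$ be the sum of all the monomials $\prod_b x_{c_b,b}$ with $\sum_b c_b=qa$ in $\Z_p$. Then $G$ acts linearly on $X_t$, and $n=pq-p-q\geq 3$. As in case (b), the elements of prime order outside $\langle D\rangle$ have no fixed point on $X_0$. The fixed points of $D$ are the coordinate points. At each of them $f_a=1$ for one value of $a$, while $m_a\in\{0,1\}$. So $G$ acts freely on the general $X_t$.
\vspace{2mm}

\noindent Let $S$ be a double stratum. By symmetry, we can assume $j(S)=0$. Let $S_b\subset\Z_p$ be the set of the coordinates of the $b$-th factor that do not vanish on $S$. If $q\geq 3$, then $\sum_b(|S_b|-1)=n-1\geq p-1$, because $pq\neq 6$. By the Cauchy-Davenport inequality $\sum_b S_b=\Z_p$, so $f_0$ does not vanish identically on $S$.
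\vspace{2mm}

\noindent If $q=2$, write $x_a,y_a$ for the two sets of coordinates and $S_x,S_y$ for their supports. These form a partition of $\Z_p\setminus\{0\}$. Assume that $f_0=\sum x_ay_{-a}$ vanishes on $S$. Then $S_x=-S_x$ and $S_y=-S_y$. Near $S$, the equations with $a\neq 0$ read $y_a=tf_a/x_a$ for $a\in S_x$ and $x_a=tf_a/y_a$ for $a\in S_y$. The remaining one becomes
$$(1-t)x_0y_0=t^2\Big(\sum_{a\in S_x}f_a\frac{x_{-a}}{x_a}+\sum_{a\in S_y}f_a\frac{y_{-a}}{y_a}\Big).$$
The bracket is positive at the positive real points of $S$. Near them the family has the form $uv=t^2$. So Lemma (\ref{LEM:SMOOTH}) applies in all cases.
\vspace{2mm}

\noindent {\em Case (e).} Let $(x_{ab}:y_{ab})$, with $a\in\Z_p$ and $b\in\Z_q$, be the coordinates of $(\P^1)^{pq}$. Let $G\simeq\Z_{2pq}$ be generated by the translations of the indices and by the involution $z$ that changes the sign of every $x_{ab}$. Take the $p+q$ monomials
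$$m_a=\prod_b x_{ab},\qquad m'_b=\prod_a y_{ab}.$$
For each of them, let $f$ be the sum of the monomials obtained from it by exchanging $x$ and $y$ in an even number of places, possibly none. Then $G$ acts linearly on $X_t$, and $n=pq-p-q$. On a double stratum, exchanging the two vanishing coordinates gives a non-zero term of $f$. So the general $X_t$ is normal.
\vspace{2mm}

\noindent At a fixed point of $\Z_q$ on $X_0$, the equations $m_a=0$ would force all the $x_{ab}$ to vanish, and then $m'_b\neq 0$. The same argument applies to $\Z_p$. The fixed points of $z$ are the coordinate points. At such a point, $pq$ vanishing coordinates are distributed among $p+q$ monomials. As $pq$ is odd and $p+q$ is even, one monomial $m$ receives an even number of them. For that monomial $f=1$ and $m\in\{0,1\}$. So $G$ acts freely on the general $X_t$.
\vspace{2mm}

\noindent We have proved the second half of the classification.

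\begin{thm}
\label{THM:EXIST}
Every group as in (a)--(e) is part of an admissible pair $(X,G)$. In case (a), $X$ can be chosen smooth.
\end{thm}

\section{Maximal Admissible Pairs}
\label{SEC:MAX}

\noindent For a hypersurface in $(\P^1)^4$ all four factors are outer, and Corollary (\ref{COR:STAB}) gives $|G|\leq 4\cdot 4$. This is the order of the maximal pairs in \cite{BFNP} and \cite{BF13}. The same count works for every configuration.

\begin{thm}
\label{THM:BOUND}
Let $(X,G)$ be an admissible pair with $\dim X=n$. Then
$$|G|\leq 4(n+1)^2.$$
There is a pair for which equality holds if and only if $n+1$ is a power of two.
\end{thm}
\begin{proof}
Let $i$ be an outer factor and let $s$ be the size of its orbit. By Corollary (\ref{COR:STAB}), $|G|\leq sn_i^2$. By (\ref{EQ:BETTI}),
$$\sum_{v\in\Gamma}(\mathrm{val}(v)-2)=2n,$$
and all the terms are non-negative. If $n_i\geq 3$, then $s(n_i-2)\leq 2n$. The function $x^2/(x-2)$ is strictly convex on $[3,2n+2]$, so
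$$|G|\leq\frac{2n\,n_i^2}{n_i-2}\leq\max\{18n,\ 4(n+1)^2\}=4(n+1)^2.$$
If $n_i=2$, suppress the vertices of valence $2$ of $\Gamma$. The resulting graph has at most $3n$ edges and, by Lemma (\ref{LEM:RED}), each of them carries at most one factor $\P^1$. So $|G|\leq 12n<4(n+1)^2$.
\vspace{2mm}

\noindent Equality forces $n_i=2n+2$, and then all the other vertices have valence $2$. The blocks of $\Gamma$ are cycles, so $G$ is a $2$-group by Proposition (\ref{PROP:BLOCKS}). Hence $n+1$ is a power of two.
\vspace{2mm}

\noindent Conversely, let $N=2n+2\geq 8$ be a power of two, and let $\xi$ be a primitive $N$-th root of unity. Let $G=\Z_N^2$ act on $\P^{N-1}$ by $\sigma:x_a\mapsto x_{a+1}$ and $D:x_a\mapsto\xi^ax_a$. For $a$ modulo $N/2$ put
$$m_a=x_ax_{a+N/2},\qquad f_a=\sum_{b+c=2a+N/2}x_bx_c.$$
Then $G$ acts linearly on $X_t$. The form $f_a$ contains the squares of both the coordinates in $m_{a+N/4}$, so the general $X_t$ is normal by Lemma (\ref{LEM:SMOOTH}). At a fixed point of $\sigma^{N/2}$ or of $\sigma^{N/2}D^{N/2}$ we have $x_{a+N/2}=\pm x_a$ for all $a$, so such a point is not on $X_0$. A fixed point of $D^{N/2}$ is supported on indices of one parity. If all the $f_a$ vanished there, $\sum x_bT^b$ would have square zero in the reduced ring $\C[T]/(T^N-1)$. So each of the three involutions acts freely on some member of the family, $t=0$ or $t=\infty$, and therefore $G$ acts freely on the general one. For $N=8$ these are the threefolds studied in \cite{GP}.
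\end{proof}

\begin{remark}
\label{REM:LIMITS}
By Theorems (\ref{THM:MAIN}) and (\ref{THM:EXIST}), a $2$-group or a $3$-group acts freely and linearly on a smooth CICY if and only if its elements of prime order commute. We have not determined which groups in (b)--(e) act on smooth CICYs. Not all of them do: by Theorem (\ref{THM:MAIN}), $\Z_2\times\Z_5^2$ can only act on a threefold, and it does not appear in the list of \cite{Br}.
\vspace{2mm}

\noindent The classification does not extend to all Calabi-Yau manifolds. The groups $S_3$ and $\mathrm{SL}(2,3)$ are fundamental groups of Calabi-Yau threefolds (see \cite{Dav} and \cite{Br24}). Theorem (\ref{THM:MAIN}) shows that they cannot be obtained from a linear action on a CICY of any dimension.
\end{remark}

\end{document}
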